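\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\Large\bf The spectral radius of $k$-chromatic $r$-graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_k^r(n)$ be the balanced complete $k$-chromatic $r$-graph of order $n>(r-1)k$.
Confirming two conjectures of Kang--Nikiforov--Yuan, Liu--Luo proved that, for each $p\ge1$, every other $k$-chromatic $r$-graph of order $n$ has smaller $p$-spectral radius, and that
\[
        \lambda^{(p)}(Q_k^r(n))\le r!\left(\tbinom nr-k\tbinom{n/k}{r}\right)n^{-r/p},
\]
with equality exactly when $k\mid n$.
We give one short, elementary proof of both results, valid for all $r\ge3$ and $p\ge1$ at once.
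We let the class sizes be real numbers.
The derivative of the polyform with respect to a class size is then a nonnegative combination of weighted codegrees, and at an optimal vector each of these codegrees is larger in a smaller class.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An $r$-graph $G$ on a finite vertex set $V$ is a family of $r$-subsets of $V$, called edges.
Its polyform and, for real $p\ge1$, its $p$-spectral radius are
\[
        P_G(y)=r!\sum_{e\in G}\prod_{v\in e}y_v,
        \qquad
        \lambda^{(p)}(G)=\max\Bigl\{P_G(y):\ y\in\mathbb R^V,\ \sum_{v\in V}|y_v|^p=1\Bigr\}.
\]
Taking absolute values shows that some nonnegative vector attains the maximum.

This parameter is due to Keevash--Lenz--Mubayi~\cite{KLM2014}, and Nikiforov~\cite{Nikiforov2014} gives a systematic account of it.
Its special cases include the Lagrangian ($p=1$) and the spectral radius ($p=r$).
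For graphs of given chromatic number, these two quantities were bounded by Motzkin--Straus~\cite{MotzkinStraus1965}, Cvetkovi\'c~\cite{Cvetkovic1972} and Feng--Li--Zhang~\cite{FengLiZhang2007}.

We call $G$ $k$-chromatic if $V$ is a disjoint union of classes $V_1,\ldots,V_k$, none of which contains an edge.
If $|V_i|=n_i$ and every $r$-set meeting at least two classes is an edge, then $G$ is the complete $k$-chromatic $r$-graph $Q(n_1,\ldots,n_k)$.
We denote it by $Q_k^r(n)$ when the $n_i$ sum to $n$ and are balanced, meaning that $|n_i-n_j|\le1$ for all $i,j$.

Mubayi--Talbot~\cite{MubayiTalbot2008} showed that $Q_k^3(n)$ has the largest Lagrangian among $k$-chromatic $3$-graphs of order $n$.
Kang--Nikiforov--Yuan proved the next two theorems for $r=3$ and conjectured their extension to every uniformity~\cite[Conjectures~7 and~8]{KNY2015}.
The cases $r\ge4$ were recently settled by Liu--Luo~\cite[Theorems~1.3 and~1.4]{LiuLuo2026}.

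\begin{theorem}[\cite{KNY2015,LiuLuo2026}]
\label{thm:main}
Suppose that $r\ge3$, $k\ge2$, $p\ge1$ and $n>(r-1)k$.
Every $k$-chromatic $r$-graph $G$ of order $n$ satisfies
\[
        \lambda^{(p)}(G)\le\lambda^{(p)}(Q_k^r(n)),
\]
and equality holds exactly when $G\cong Q_k^r(n)$.
\end{theorem}

\begin{theorem}[\cite{KNY2015,LiuLuo2026}]
\label{thm:evaluation}
For the same $r,k,p,n$,
\[
        \lambda^{(p)}(Q_k^r(n))\le r!\left(\binom nr-k\binom{n/k}{r}\right)n^{-r/p},
\]
and equality holds exactly when $k\mid n$.
\end{theorem}

The proof in~\cite{LiuLuo2026}, which is the only earlier one we know for $r\ge4$, consists of three separate arguments.
For $p>1$, Theorem~\ref{thm:main} is obtained from sharp bounds on the masses of the classes and a comparison of three kinds of local layers, using majorization, a stop-loss inequality and Descartes' rule of signs.
The case $p=1$ has its own balancing inequality.
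Theorem~\ref{thm:evaluation} is proved through a Bernstein expansion, a stability form of Maclaurin's inequality and several further estimates.

Here both theorems follow from one monotonicity statement, Proposition~\ref{prop:smoothing}, and none of these tools is needed.
We extend the problem to real class sizes and, instead of moving a whole vertex to a smaller class, move an infinitesimal amount.
The series for $-\log(1-z)$ expresses the resulting derivative through weighted codegrees (Lemma~\ref{lem:derivative}), and these can be compared term by term.
Balancing as far as the integers permit gives Theorem~\ref{thm:main}, and balancing all the way to $n/k$ gives Theorem~\ref{thm:evaluation}.
The only results quoted in the proof are Maclaurin's inequality and the power mean inequality.

Several ingredients come from the earlier papers.
Resizing two classes while preserving their masses is used in both~\cite{KNY2015} and~\cite{LiuLuo2026}.
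The ordering in (S1) below, with its proof by comparing two links, adapts~\cite[Lemma~3.2]{LiuLuo2026}, and products of binomial series occur in~\cite[Section~6]{LiuLuo2026}.
The routine reductions in Section~\ref{sec:integer} correspond to~\cite[Propositions~12--14]{KNY2015} and~\cite[Lemma~2.7]{LiuLuo2026}, and are proved again here.
The new steps are the optimization over real class sizes, the derivative formula and the codegree comparison (S2).

Section~\ref{sec:preliminaries} sets up the problem for real class sizes, and Section~\ref{sec:structural} studies its optimal vectors.
The two theorems are proved in Sections~\ref{sec:main} and~\ref{sec:evaluation}, and Section~\ref{sec:concluding} contains two remarks.

\section{Preliminaries}
\label{sec:preliminaries}

From now on, $r\ge3$, $k\ge2$ and $p\ge1$ are fixed.
Let $e_s$ be the $s$-th elementary symmetric polynomial.
Maclaurin's inequality and the power mean inequality combine as follows.

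\begin{lemma}[{\cite[Chapter~II]{HLP}}]
\label{lem:maclaurin}
Let $N\ge2$, let $y_1,\ldots,y_N\ge0$, and put $a=\bigl(\frac1N\sum_j y_j^p\bigr)^{1/p}$.
Then $e_s(y_1,\ldots,y_N)\le\binom Ns a^s$ for $0\le s\le N$.
For $s=2$, equality forces $y_1=\cdots=y_N=a$.
\end{lemma}

For real $c$, put $\binom cs=c(c-1)\cdots(c-s+1)/s!$ and $(1+at)^c=\sum_{s\ge0}\binom cs a^st^s$, a formal power series in $t$.
The symbol $[t^s]$ extracts the coefficient of $t^s$.
For $s\ge1$, the function $c\mapsto\binom cs$ is nonnegative and strictly increasing on $[s-1,\infty)$.
This has the following immediate consequence.

\begin{lemma}
\label{lem:coefficients}
In a product of series $(1+at)^c$, each with $a\ge0$ and $c\ge m-1$, the coefficients of $1,t,\ldots,t^m$ are nonnegative.
None of them increases if a factor is deleted, or if an exponent is lowered to a value that is still at least $m-1$.
\end{lemma}

Call a real tuple $\mathbf n=(n_1,\ldots,n_k)$ \emph{admissible} if $n_i\ge r-1$ for all $i$.
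For $x\in[0,\infty)^k$, put $g_i=(1+x_it)^{n_i}$ and $g=g_1\cdots g_k$, and define
\begin{equation}\label{eq:F}
        F(\mathbf n,x)
        =[t^r]\Bigl(g-\sum_{i=1}^k g_i\Bigr)
        =\sum_{\substack{s_1+\cdots+s_k=r\\ 0\le s_i\le r-1}}\ \prod_{i=1}^k\binom{n_i}{s_i}x_i^{s_i}.
\end{equation}
When the $n_i$ are integers, $r!F(\mathbf n,x)$ is the polyform of $Q(\mathbf n)$ at the vector equal to $x_i$ on $V_i$.
For admissible $\mathbf n$, let
\[
        \Lambda(\mathbf n)=\max\Bigl\{F(\mathbf n,x):\ x\ge0,\ \sum_{i=1}^k n_ix_i^p=1\Bigr\},
\]
and call a maximizing vector $x$ \emph{optimal}.
The function $\Lambda$ is positive and symmetric.
It is also continuous: in terms of the \emph{masses} $\mu_i=n_ix_i^p$, it is the maximum of a continuous function of $(\mathbf n,\mu)$ as $\mu$ ranges over a fixed simplex.

Finally, for $1\le\ell\le r-1$, put
\[
        L_{i,\ell}=[t^{r-\ell}]\,\frac{g-g_i}{(1+x_it)^\ell},
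        \qquad
        W_{i,\ell}=x_i^\ell L_{i,\ell}.
\]
For integer sizes, $L_{i,\ell}$ is the weight of the link of an $\ell$-subset of $V_i$, and the \emph{weighted codegree} $W_{i,\ell}$ is the total weight of the edges containing that subset.
For all sizes, \eqref{eq:F} gives $\partial F/\partial x_i=n_iL_{i,1}$.

\section{Structural consequences of optimality}
\label{sec:structural}

We show that smaller classes have larger weighted codegrees.

\begin{proposition}
\label{prop:structure}
Let $x$ be optimal for an admissible tuple $\mathbf n$. Then:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $x$ is positive, and $x_i\le x_j$ whenever $n_i\ge n_j$;
\item if $n_i>n_j$, then $W_{i,\ell}<W_{j,\ell}$ for every $1\le\ell\le r-1$.
\end{enumerate}
\end{proposition}

Both parts compare two classes, which we label $1$ and $2$.
Put $m=r-\ell$ and
\[
        K_\ell=(1+x_1t)^{n_1-\ell}(1+x_2t)^{n_2-\ell}\prod_{i\ge3}(1+x_it)^{n_i}.
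\]
All exponents are at least $m-1$, so Lemma~\ref{lem:coefficients} applies to $K_\ell$.
By definition,
\begin{equation}\label{eq:links}
\begin{aligned}
        L_{1,\ell}&=[t^m]\bigl((1+x_2t)^\ell K_\ell\bigr)-\binom{n_1-\ell}{m}x_1^m,\\
        L_{2,\ell}&=[t^m]\bigl((1+x_1t)^\ell K_\ell\bigr)-\binom{n_2-\ell}{m}x_2^m.
\end{aligned}
\end{equation}

\begin{proof}[Proof of \textup{(S1)}]
Suppose that (S1) fails.
As $x\ne0$, we can relabel so that $x_1>x_2$ and either $x_2=0$ or $n_1\ge n_2$.
By \eqref{eq:links},
\[
        L_{2,1}-L_{1,1}
        =(x_1-x_2)\,[t^{r-2}]K_1
        +\left(\binom{n_1-1}{r-1}x_1^{r-1}-\binom{n_2-1}{r-1}x_2^{r-1}\right).
\]
The last bracket is nonnegative in both cases, and $[t^{r-2}]K_1\ge\binom{n_1-1}{r-2}x_1^{r-2}>0$ by Lemma~\ref{lem:coefficients}.
Thus $L_{2,1}>L_{1,1}$, so replacing $(x_1,x_2)$ by $(x_1-\varepsilon/n_1,\,x_2+\varepsilon/n_2)$ increases $F$ for small $\varepsilon>0$.
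It does not increase $\sum_i n_ix_i^p$: this sum is constant if $p=1$, and has derivative $p(x_2^{p-1}-x_1^{p-1})<0$ at $\varepsilon=0$ if $p>1$.
Since $F$ is homogeneous of degree $r$ in $x$, rescaling the new vector contradicts optimality.
\end{proof}

\begin{proof}[Proof of \textup{(S2)}]
Let $n_1>n_2$, so that $0<x_1\le x_2$ by (S1).
Both codegrees are homogeneous of degree $r$ in $x$, so we may rescale to have $x_2=1$ and $x_1=\theta\in(0,1]$.
Put $c=n_2-\ell\ge m-1$.
The polynomial
\[
        D=(1+\theta t)^\ell-\theta^\ell(1+t)^\ell=\sum_{s=0}^{\ell}\binom\ell s(\theta^s-\theta^\ell)t^s
\]
has nonnegative coefficients and constant term $1-\theta^\ell$.
Also $\binom{n_1-\ell}{m}>\binom cm$, because $m\ge1$.
Hence \eqref{eq:links} gives
\begin{equation}\label{eq:difference}
\begin{aligned}
        W_{2,\ell}-W_{1,\ell}
        &=[t^m](DK_\ell)+\binom{n_1-\ell}{m}\theta^r-\binom cm\\
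        &>(1-\theta^\ell)\,[t^m]K_\ell-\binom cm(1-\theta^r).
\end{aligned}
\end{equation}
For $0\le s\le m$ we have $\binom cs\binom c{m-s}\ge\binom cs\binom{c-s}{m-s}=\binom ms\binom cm\ge\binom cm\ge0$.
Therefore, by Lemma~\ref{lem:coefficients},
\[
        [t^m]K_\ell
        \ge[t^m]\bigl((1+\theta t)^c(1+t)^c\bigr)
        =\sum_{s=0}^m\binom cs\binom c{m-s}\theta^s
        \ge\binom cm\sum_{s=0}^m\theta^s.
\]
Since $\ell+m=r$,
\[
        (1-\theta^\ell)\sum_{s=0}^m\theta^s
        =(1-\theta)\sum_{j=0}^{\ell-1}\sum_{s=0}^m\theta^{j+s}
        \ge(1-\theta)\sum_{s=0}^{r-1}\theta^s
        =1-\theta^r.
\]
So the second line of \eqref{eq:difference} is nonnegative, and $W_{2,\ell}>W_{1,\ell}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{Real class sizes}

Bringing two class sizes closer together always increases $\Lambda$.

\begin{proposition}
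\label{prop:smoothing}
If $\mathbf n$ is admissible and $0<\delta\le(n_1-n_2)/2$, then
\[
        \Lambda(n_1-\delta,\,n_2+\delta,\,n_3,\ldots,n_k)>\Lambda(\mathbf n).
\]
\end{proposition}

The following identity reduces this to (S2).

\begin{lemma}
\label{lem:derivative}
Fix masses $\mu_1,\ldots,\mu_k>0$.
For $\mathbf n\in(0,\infty)^k$, let $\Phi(\mathbf n)=F(\mathbf n,x)$, where $x_i=(\mu_i/n_i)^{1/p}$.
Then
\[
        \frac{\partial\Phi}{\partial n_i}
        =\Bigl(1-\frac1p\Bigr)W_{i,1}+\sum_{\ell=2}^{r-1}\frac{W_{i,\ell}}{\ell}.
\]
\end{lemma}

\begin{proof}
Put $z=x_it/(1+x_it)$, so that $1+x_it=(1-z)^{-1}$.
As $\partial x_i/\partial n_i=-x_i/(pn_i)$,
\[
        \frac{\partial\log g_i}{\partial n_i}
        =\log(1+x_it)-\frac zp
        =\Bigl(1-\frac1p\Bigr)z+\sum_{\ell\ge2}\frac{z^\ell}{\ell}.
\]
The series $g_j$ with $j\ne i$ do not depend on $n_i$, so \eqref{eq:F} gives
\[
        \frac{\partial\Phi}{\partial n_i}=[t^r]\Bigl((g-g_i)\,\frac{\partial\log g_i}{\partial n_i}\Bigr).
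\]
For $\ell\le r-1$, the coefficient of $t^r$ in $(g-g_i)z^\ell$ is $W_{i,\ell}$.
For $\ell\ge r$ it is zero, because $t$ divides both $z$ and $g-g_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smoothing}]
The tuples $\mathbf n(u)=(n_1-u,n_2+u,n_3,\ldots,n_k)$ with $0\le u\le\delta$ are admissible.
Fix $u<\delta$, so that $n_1-u>n_2+u$.
Take an optimal vector for $\mathbf n(u)$, and define $\Phi$ from its masses, which are positive by (S1).
Lemma~\ref{lem:derivative} and (S2) show that
\[
        \frac{\partial\Phi}{\partial n_2}>\frac{\partial\Phi}{\partial n_1}
        \qquad\text{at }\mathbf n(u).
\]
The inequality is strict even for $p=1$, since $r\ge3$ ensures that the term $\ell=2$ is present.
The masses sum to $1$, so for small $\varepsilon>0$,
\[
        \Lambda(\mathbf n(u+\varepsilon))\ge\Phi(\mathbf n(u+\varepsilon))>\Phi(\mathbf n(u))=\Lambda(\mathbf n(u)).
\]
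Thus the continuous function $u\mapsto\Lambda(\mathbf n(u))$ attains its maximum on $[0,\delta]$ only at $u=\delta$.
\end{proof}

\subsection{Integer class sizes}
\label{sec:integer}

It remains to relate $\Lambda$ to hypergraphs.

\begin{lemma}
\label{lem:reduction}
Let $\mathbf n$ be an admissible tuple of integers, and let $G$ be a spanning subgraph of $Q(\mathbf n)$.
Then $\lambda^{(p)}(G)\le r!\Lambda(\mathbf n)$, with equality if and only if $G=Q(\mathbf n)$.
\end{lemma}

\begin{proof}
Let $y\ge0$ attain $\lambda^{(p)}(G)$, and define $x\ge0$ by $n_ix_i^p=\sum_{v\in V_i}y_v^p$.
By Lemma~\ref{lem:maclaurin} and \eqref{eq:F},
\[
        P_G(y)\le P_{Q(\mathbf n)}(y)
        =r!\sum_{\substack{s_1+\cdots+s_k=r\\ 0\le s_i\le r-1}}\ \prod_{i=1}^k e_{s_i}(y|_{V_i})
        \le r!F(\mathbf n,x)\le r!\Lambda(\mathbf n).
\]
Suppose that equality holds throughout.
Then $x$ is optimal, hence positive by (S1), and so every factor $e_{s_i}(y|_{V_i})$ in the sum equals its positive upper bound $\binom{n_i}{s_i}x_i^{s_i}$.
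Since $r\ge3$ and $k\ge2$, for each $i$ some term has $s_i=2$.
By Lemma~\ref{lem:maclaurin}, $y$ equals $x_i>0$ on $V_i$, and now $P_G(y)=P_{Q(\mathbf n)}(y)$ forces $G=Q(\mathbf n)$.
Conversely, vectors that are constant on the classes give $\lambda^{(p)}(Q(\mathbf n))\ge r!\Lambda(\mathbf n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a $k$-coloring of $G$.
If some class has at most $r-2$ vertices, then another has at least $r$, and we move a vertex from the latter to the former.
The enlarged class is still too small to contain an edge.
Repeating this, we find an admissible integer tuple $\mathbf n$ such that $G$ is a spanning subgraph of $Q(\mathbf n)$.

As long as two sizes differ by at least $2$, apply Proposition~\ref{prop:smoothing} to them with $\delta=1$.
Each step preserves admissibility, strictly increases $\Lambda$ and decreases $\sum_i n_i^2$, so we arrive at a balanced tuple $\mathbf b$.
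By Lemma~\ref{lem:reduction},
\[
        \lambda^{(p)}(G)\le r!\Lambda(\mathbf n)\le r!\Lambda(\mathbf b)=\lambda^{(p)}(Q_k^r(n)).
\]
If equality holds, then $G=Q(\mathbf n)$ and $\mathbf n=\mathbf b$, so $G\cong Q_k^r(n)$.
The converse is clear.
\end{proof}

\section{Proof of Theorem~\ref{thm:evaluation}}
\label{sec:evaluation}

\begin{proof}[Proof of Theorem~\ref{thm:evaluation}]
The admissible real tuples with sum $n$ form a nonempty compact set, on which $\Lambda$ has a maximum.
By Proposition~\ref{prop:smoothing}, a maximizer cannot have two different entries, so the only maximizer is $\mathbf n^*=(n/k,\ldots,n/k)$.
By (S1), the entries of an optimal vector for $\mathbf n^*$ are all equal, and hence equal to $a=n^{-1/p}$.
Thus
\[
        \Lambda(\mathbf n^*)
        =[t^r]\bigl((1+at)^n-k(1+at)^{n/k}\bigr)
        =\left(\binom nr-k\binom{n/k}{r}\right)n^{-r/p}.
\]
A balanced integer tuple $\mathbf b$ with sum $n$ is admissible, so Lemma~\ref{lem:reduction} gives $\lambda^{(p)}(Q_k^r(n))=r!\Lambda(\mathbf b)\le r!\Lambda(\mathbf n^*)$.
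Equality holds exactly when $\mathbf b=\mathbf n^*$, that is, when $k\mid n$.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

\subsection*{Unbalanced colorings}

The balancing steps in~\cite{LiuLuo2026} start from a tuple of sizes that is assumed to be extremal, whereas Proposition~\ref{prop:smoothing} applies to every admissible tuple.
Together with Lemma~\ref{lem:reduction}, it therefore gives more than Theorem~\ref{thm:main}.
In any complete $k$-chromatic $r$-graph whose classes have at least $r-1$ vertices, moving a vertex to a class that is smaller by at least two strictly increases $\lambda^{(p)}$.
For the adjacency spectral radius $\lambda$ of a complete multipartite graph, the analogous fact is well known, and follows from the equation $\sum_i n_i/(\lambda+n_i)=1$.

\subsection*{Stronger colorings}

Liu--Luo~\cite[Problem~7.2]{LiuLuo2026} ask for the corresponding maximum when each edge may have at most $h$ vertices in any class, where $2\le h\le r-2$.
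In our notation, this amounts to truncating every $g_i$ at degree $h$.
Our proof of (S2) uses the fact that only monochromatic $r$-sets are excluded, and we do not address that problem here.

\section*{Declaration on the use of AI}

The proofs and the text of this note were produced by an artificial intelligence system.

\end{document}
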